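\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title{A residue proof of Petri's conjecture at the general curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The injectivity of the Petri map for all line bundles on a general curve is
deduced from a residue computation on the projective line. No line bundle has
to be extended across a degeneration.
\end{abstract}

\maketitle

\section{Introduction}

For a line bundle $L$ on a compact Riemann surface $C$ of genus $g$,
multiplication of sections is a linear map
\begin{equation*}
\mu_0:H^0(L)\otimes H^0(\omega_C\otimes L^\vee)\rightarrow H^0(\omega_C).
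\end{equation*}
Petri's conjecture, now the Gieseker--Petri theorem, says that if $C$ lies in a
suitable dense Zariski-open subset of the moduli space $M_g$, then $\mu_0$ is
injective for every $L$. Geometrically, each scheme $G^r_d(C)$ of linear series
on such a curve is either empty or smooth of dimension $g-(r+1)(g-d+r)$; see
Chapter IV of \cite{ACGH}.

The first proof is due to Gieseker \cite{Gi}. Eisenbud and Harris \cite{EH}
simplified it by studying limits of linear series on a reducible curve. Their
method is shortest on the chains of elliptic curves introduced by Welters
\cite{W}; see \cite{CLT}, and \cite{COP,T} for other arguments using such
curves. Jensen and Payne \cite{JP} gave a tropical proof. Lazarsfeld \cite{L}
(see also \cite{P}) used vector bundles on a $K3$ surface of Picard number one,
and Clemens \cite{Cl} approached the theorem through higher-order deformations
of the pair $(C,L)$. A recent survey is \cite{V}.

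Our aim is a proof that needs none of these theories. Apart from textbook facts
about dualizing sheaves and base change, we quote only the irreducibility of
the space of stable curves \cite{DM}, which serves to pass from one curve to
the general one.

The idea is as follows. The failure of Petri's condition can be expressed using
products of differentials alone, with no mention of $L$. In that form it is
visibly a closed condition in families of irreducible nodal curves. So it is
enough to rule it out on one such curve, and we take the $z$-line with the
identifications
\begin{equation*}
1\sim R,\qquad R^2\sim R^3,\qquad\ldots,\qquad R^{2g-2}\sim R^{2g-1}
\qquad (R\gg0).
\end{equation*}
There an element $\sum s_i\otimes t_i$ of the kernel becomes a polynomial
\begin{equation*}
P(x,y)=\sum s_i(x)t_i(y)
\end{equation*}
of degree at most $2g-2$ with $P(z,z)=0$. Each product $s_it_j$ is the
numerator of a regular differential on the nodal curve. Hence so is
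\begin{equation*}
P(x,z)P(z,y)
\end{equation*}
as a function of $z$. We examine this condition at the $g$ scales
$1,R^2,\ldots,R^{2g-2}$, and find that the dominant terms of $P$ must reach
degrees at least $1,3,\ldots,2g-1$ respectively. The last of these is
impossible.

An example shows how the position of the nodes enters. If one glues $c_i$ to
$-c_i$ for $i=1,2,3$, one gets a hyperelliptic curve of genus $3$. The
numerators of its differentials are spanned by $1,z^2,z^4$, and $P=x^2-y^2$
satisfies all the conditions above. When $|c_1|\ll|c_2|\ll|c_3|$, the condition
at the middle scale is the true identity
\begin{equation*}
\Res_{z=0}\frac{(x^2-z^2)(z^2-y^2)}{z^2(1-z^2)}\,dz=0.
\end{equation*}
With our gluing, the factor $1-z^2$ is replaced by $1-z$, and the residue
becomes $-x^2y^2$. What matters is that no Taylor coefficient of $1/(1-z)$
vanishes.

Several ingredients are borrowed. Rational nodal curves were brought into the
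subject by Castelnuovo, and Griffiths and Harris \cite{GH} proved the
Brill--Noether theorem by specializing them further. Reading an element of
$\ker\mu_0$ as a function of two points that vanishes on the diagonal is
standard in the theory of Gaussian maps. The plan of making the order of a
kernel element grow by two for each unit of genus, until it exceeds $2g-2$, is
that of Eisenbud and Harris \cite{EH}. The earlier argument closest to ours is
the version of this induction in \S3 of \cite{CLT}. Letting $R\to\infty$
amounts to degenerating to a curve whose dual graph is a chain of loops joined
by bridges, as in \cite{JP}. What we believe to be new is the use of the closed
condition of Definition \ref{triple} and of the product $P(x,z)P(z,y)$. The
first removes the need to extend $L$ over a model after base change. The second
replaces limit linear series and their compatible bases by a comparison of the
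coefficients of one polynomial.

We work over $\mathbb{C}$, except in \S\ref{char}. For a nonzero polynomial
$p(x,y)$, we write $\ord p$ and $\deg p$ for the least and the greatest total
degree of a monomial occurring in $p$.

\section{Polynomials and residues}

\subsection{The residue at one scale}

\begin{lemma}\label{one}
Let $m\geq0$ be an integer, and let $p(x,y)$ be a nonzero polynomial such that
$p(z,z)=0$ and
\begin{equation}\label{res}
\Res_{z=0}\frac{p(x,z)\,p(z,y)}{z^m(1-z)}\,dz=0
\end{equation}
identically in $x$ and $y$. If $\ord p\geq m-1$, then $\deg p\geq m+1$.
\end{lemma}

\begin{proof}
Otherwise we can write
\begin{equation*}
p=\sum_{j=0}^{m-1}a_jx^jy^{m-1-j}+\sum_{j=0}^{m}b_jx^jy^{m-j}.
\end{equation*}
The residue in (\ref{res}) is the sum of the coefficients of
$z^0,\ldots,z^{m-1}$ in $p(x,z)p(z,y)$. Every term of this product has degree
at least $2m-2$ in $(x,y,z)$. So the part of the residue of degree $m-1$ in
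$(x,y)$ comes only from the terms
\begin{equation*}
a_ja_k\,x^j\,z^{m-1-j+k}\,y^{m-1-k}
\end{equation*}
with $j=k$, and it equals $\sum_j a_j^2x^jy^{m-1-j}$. Hence all $a_j$ vanish.
The residue is now
\begin{equation*}
\sum_{j>k}b_jb_k\,x^jy^{m-k}.
\end{equation*}
The monomials in this sum are distinct, so at most one $b_j$ is nonzero. Since
$\sum b_j=p(1,1)=0$, we get $p=0$, a contradiction.
\end{proof}

\subsection{Comparison of scales}

Fix $g\geq2$. For a real number $R>2$ put
\begin{equation*}
Q_R(z)=\prod_{j=0}^{2g-1}(z-R^j).
\end{equation*}

\begin{proposition}\label{all}
If $R$ is sufficiently large, there is no nonzero polynomial $P(x,y)$ of degree
at most $2g-2$ such that $P(z,z)=0$ and, identically in $x$ and $y$,
\begin{equation}\label{int}
\oint_{|z|=R^m/2}\frac{P(x,z)\,P(z,y)}{Q_R(z)}\,dz=0
\qquad(m=0,2,4,\ldots,2g-2).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that such a polynomial $P_R$ exists for each $R$ in a sequence tending
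to infinity. For each $m=0,2,\ldots,2g-2$, divide $P_R(R^mx,R^my)$ by the
largest absolute value of its coefficients. After passing to a subsequence, the
result converges for each $m$ to a nonzero polynomial $p_m$, with
$\deg p_m\leq2g-2$ and $p_m(z,z)=0$.

Up to a nonzero constant factor, $Q_R(R^mz)$ is
\begin{equation}\label{den}
\prod_{j<m}(z-R^{j-m})\prod_{j\geq m}(1-R^{m-j}z),
\end{equation}
which tends to $z^m(1-z)$ uniformly on $|z|=1/2$. Replacing $(x,y,z)$ by
$(R^mx,R^my,R^mz)$ in (\ref{int}) and passing to the limit, we see that $p_m$
satisfies (\ref{res}).

Next we claim that, for $m<2g-2$,
\begin{equation}\label{newton}
\deg p_m\leq\ord p_{m+2}.
\end{equation}
This is the usual convexity of a Newton polygon. Take a monomial of degree $d$
occurring in $p_m$ and a monomial of degree $d'$ occurring in $p_{m+2}$. Let
$c_R$ and $c'_R$ be their coefficients in $P_R$; these are nonzero for large
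$R$. Both ratios
\begin{equation}\label{ratios}
\frac{c'_R\,R^{md'}}{c_R\,R^{md}},\qquad
\frac{c_R\,R^{(m+2)d}}{c'_R\,R^{(m+2)d'}}
\end{equation}
have finite limits, namely the corresponding ratios of coefficients of $p_m$
and of $p_{m+2}$. Their product is $R^{2(d-d')}$, so $d\leq d'$, as claimed.

By Lemma \ref{one} and (\ref{newton}), the inequality $\ord p_m\geq m-1$
implies $\ord p_{m+2}\geq m+1$. It holds trivially for $m=0$, and therefore
holds for $m=2g-2$. A last application of Lemma \ref{one} gives
$\deg p_{2g-2}\geq2g-1$, a contradiction.
\end{proof}

\section{Nodal curves and products of differentials}

In this section a \emph{curve} is a reduced, irreducible, projective curve of
arithmetic genus $g\geq2$ whose only singularities, if any, are nodes. Its
dualizing sheaf $\omega$ is a line bundle with $h^0(\omega)=g$ and
$h^0(\omega^2)=3g-3$.

\subsection{A closed condition}

\begin{definition}\label{triple}
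A \emph{special triple} on a curve consists of two subspaces
$A,B\subseteq H^0(\omega)$ and a nonzero element $w\in H^0(\omega)$ such that
the multiplication map
\begin{equation*}
A\otimes B\rightarrow H^0(\omega^2)
\end{equation*}
is not injective and has image contained in $w\cdot H^0(\omega)$.
\end{definition}

\begin{lemma}\label{bundle}
If $\mu_0$ fails to be injective for some line bundle $L$ on a smooth curve,
then that curve has a special triple.
\end{lemma}

\begin{proof}
Choose nonzero sections $s\in H^0(L)$ and $t\in H^0(\omega\otimes L^\vee)$, and
put
\begin{equation*}
A=t\cdot H^0(L),\qquad B=s\cdot H^0(\omega\otimes L^\vee),\qquad w=st.
\end{equation*}
Then $A\otimes B$ is identified with the source of $\mu_0$, and its
multiplication map with $w\cdot\mu_0$.
\end{proof}

\begin{lemma}\label{closed}
Let $\pi:\mathcal{C}\rightarrow S$ be a flat projective family of curves over a
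variety. The points of $S$ whose fibers have a special triple form a
Zariski-closed subset.
\end{lemma}

\begin{proof}
By cohomology and base change, $E=\pi_*\omega_{\mathcal{C}/S}$ and
$F=\pi_*\omega^2_{\mathcal{C}/S}$ are vector bundles with fibers $H^0(\omega)$
and $H^0(\omega^2)$. For $1\leq a,b\leq g$, pull them back to the product of
Grassmann bundles
\begin{equation*}
Y=\Gr(a,E)\times_S\Gr(b,E)\times_S\Gr(1,E),
\end{equation*}
and let $\mathcal{A},\mathcal{B},\mathcal{W}$ be the tautological subbundles.
Because the curves are reduced and irreducible, the multiplication map
$\mathcal{W}\otimes E\rightarrow F$ is injective on every fiber. So its cokernel
$G$ is a vector bundle. A point $(A,B,\mathbb{C}w)$ of $Y$ gives a special
triple exactly when, at that point,
$\mathcal{A}\otimes\mathcal{B}\rightarrow F$ has rank less than $ab$ and
$\mathcal{A}\otimes\mathcal{B}\rightarrow G$ is zero. Both conditions are
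closed, $Y$ is proper over $S$, and there are finitely many pairs $(a,b)$.
\end{proof}

\subsection{A curve with no special triple}

Let $C_R$ be the curve obtained from $\mathbb{P}^1$ by gluing $R^{2i}$ to
$R^{2i+1}$ to form a node, for $i=0,\ldots,g-1$. The sections of its dualizing
sheaf are the differentials
\begin{equation*}
\frac{f(z)\,dz}{Q_R(z)},\qquad f\in\mathbb{C}[z],\quad\deg f\leq2g-2,
\end{equation*}
whose residues at $R^{2i}$ and $R^{2i+1}$ add up to zero for each $i$. Let $V$
be the space of their numerators $f$. For even $m$, the circle $|z|=R^m/2$
separates no glued pair. Hence
\begin{equation}\label{period}
\oint_{|z|=R^m/2}\frac{f(z)\,dz}{Q_R(z)}=0
\qquad(f\in V,\ m=0,2,\ldots,2g-2).
\end{equation}

\begin{proposition}\label{example}
If $R$ is sufficiently large, $C_R$ has no special triple.
\end{proposition}

\begin{proof}
Identify $H^0(\omega)$ with $V$. A special triple provides nonzero polynomials
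$\alpha_i,\beta_i,w$ such that
\begin{equation*}
\sum_i\alpha_i(x)\beta_i(y)\neq0,\qquad
\sum_i\alpha_i(z)\beta_i(z)=0,\qquad
\alpha_i\beta_j\in wV\quad\text{for all }i,j.
\end{equation*}
Let $h$ be the greatest common divisor of the $\alpha_i$, and put
$s_i=\alpha_i/h$ and $t_j=h\beta_j/w$. Then $s_it_j\in V$ for all $i,j$. The
polynomials $s_i$ have no common zero, so the rational functions $t_j$ are
polynomials too. Thus
\begin{equation*}
P(x,y)=\sum_i s_i(x)t_i(y)=\frac{h(y)}{h(x)w(y)}\sum_i\alpha_i(x)\beta_i(y)
\end{equation*}
is a nonzero polynomial with $P(z,z)=0$. Its degree is at most $2g-2$, since
$s_it_i\in V$. Finally, for fixed $x$ and $y$,
\begin{equation*}
P(x,z)P(z,y)=\sum_{i,j}s_i(x)t_j(y)\cdot s_j(z)t_i(z)
\end{equation*}
belongs to $V$. So (\ref{period}) gives (\ref{int}), which for large $R$
contradicts Proposition \ref{all}.
\end{proof}

\section{Brill--Noether theory}

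\subsection{Petri's conjecture}

\begin{theorem}\label{main}
For every $g$ there is a dense Zariski-open subset of $M_g$ such that, for
every curve $C$ in it and every line bundle $L$ on $C$, the map
\begin{equation*}
\mu_0:H^0(L)\otimes H^0(\omega_C\otimes L^\vee)\rightarrow H^0(\omega_C)
\end{equation*}
is injective.
\end{theorem}

\begin{proof}
If $g\leq1$, the source of $\mu_0$ is zero unless $g=1$ and $L$ is trivial, and
then $\mu_0$ is an isomorphism.

Let $g\geq2$. By \cite{DM}, there is a flat projective family of stable curves
over an irreducible variety in which every stable curve of genus $g$ occurs,
namely the family of tricanonically embedded ones. Let $S$ be the open subset
of the base where the fibers are irreducible. In $S$, the fibers with no
special triple form an open subset by Lemma \ref{closed}, and this subset is
nonempty by Proposition \ref{example}. The smooth fibers also form a nonempty
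open subset. The intersection of the two is open and dense in $S$, so its image
in $M_g$ contains a dense open set. By Lemma \ref{bundle}, that set has the
required property.
\end{proof}

By Serre duality, the theorem says that the cup product map
\begin{equation*}
H^1(\mathcal{O}_C)\rightarrow\operatorname{Hom}\bigl(H^0(L),H^1(L)\bigr)
\end{equation*}
is surjective. The higher maps $\mu^{k+1}$, $k\geq0$, of \cite{Cl} take values
in quotients of its cokernel. So they all vanish on the general curve, whether
or not $L$ has base points.

\subsection{Other ground fields}\label{char}

Theorem \ref{main} holds over any algebraically closed field $k$, by the same
proof with limits replaced by leading terms. Lemmas \ref{one}, \ref{bundle} and
\ref{closed} and the theorem of \cite{DM} are valid in every characteristic.
Form $C_R$ over an algebraic closure $K$ of $k((\epsilon))$, with
$R=1/\epsilon$. The closed set of Lemma \ref{closed} is compatible with
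extension of the ground field, so it suffices to show that $C_R$ has no special
triple over $K$.

A special triple gives a polynomial $P$ as in Proposition \ref{example}. Its
coefficients lie in a finite extension of $k((\epsilon))$, which has the form
$k((u))$. Let $p_m\in k[x,y]$ be the coefficient of the lowest power of $u$
occurring in $P(R^mx,R^my)$. The differentials
\begin{equation*}
\frac{dz}{(z-R^{2i})(z-R^{2i+1})}\qquad(i=0,\ldots,g-1)
\end{equation*}
form a basis of $H^0(\omega)$. Replace $z$ by $R^mz$, with $m$ even, and expand
in $k((z))((u))$. The $i$-th differential then involves only the powers $z^n$
with $n\leq-2$ if $2i<m$, and only those with $n\geq0$ if $2i\geq m$. In either
case the coefficient of $dz/z$ is zero. This takes the place of (\ref{period}).
Since (\ref{den}) is congruent to $z^m(1-z)$ modulo $u$, taking the lowest
power of $u$ shows that $p_m$ satisfies (\ref{res}). The two ratios
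(\ref{ratios}) lie in $k[[u]]$, which gives (\ref{newton}). The induction at
the end of the proof of Proposition \ref{all} now yields the same
contradiction.

\end{document}
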